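\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{emp}[thm]{Example}

\begin{document}

\title{The Hodge-Freud Correspondence}
\author{Claude}
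\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hankel determinants and the recurrence coefficients of the Freud weight $e^{-|x|^\al}$ are known to have complete asymptotic expansions when $\al$ is an even integer. We obtain complete expansions for every $\al>0$, and show that their regular part is a generating series of special cubic Hodge integrals. As applications, we expand to all orders the volumes of the Hermitian Schatten balls and the $4$-enumeration of alternating sign matrices.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the asymptotic theory of orthogonal polynomials on the real line grew out of Freud's conjecture~\cite{Fr}. Fix $\al>0$, and let $\pi_n$ be the monic polynomials defined by
\[
\int_\RR \pi_m(x)\pi_n(x)e^{-|x|^\al}dx=h_n\delta_{m,n}.
\]
They satisfy $x\pi_n=\pi_{n+1}+b_n^2\pi_{n-1}$ with $b_n=\sqrt{h_n/h_{n-1}}$. For this weight the conjecture asserts that $b_n/\rho(n)\to1$, where
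\begin{equation}
\rho(x):=\frac12(\kappa x)^{1/\al},\qquad
\kappa:=\frac{\sqrt\pi\,\Gamma(\frac\al2)}{\Gamma(\frac{\al+1}2)}.
\end{equation}
It was proved by Magnus~\cite{Ma} for even integers $\al$, and by Lubinsky, Mhaskar and Saff~\cite{LMS} in general.

A finer problem is to find the complete asymptotic expansions of $b_n$ and of the Hankel determinant
\[
D_n:=h_0h_1\cdots h_{n-1}=\frac1{n!}\int_{\RR^n}\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^n e^{-|x_i|^\al}dx_i .
\]
When $\al$ is an even integer, $b_n$ satisfies a difference equation, from which M\'at\'e, Nevai and Zaslavsky~\cite{MNZ} derived its expansion. See \cite{DKMVZ,LTM} for other polynomial potentials. For the remaining $\al$ this equation is not available, and the weight is not analytic at the origin. Kriecherbauer and McLaughlin~\cite{KM} found the first terms of the asymptotics of $h_n$ for all $\al>0$. Claeys, Krasovsky and Minakov~\cite{CKM} deduced that
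\begin{equation}\label{ckm}
\log D_n=n^2\log\rho(n)-\frac{3n^2}{2\al}+n\log2\pi-\frac1{12}\log n+C(\al)+o(1)
\end{equation}
for some constant $C(\al)$, and proved that
\begin{equation}\label{const}
C(\al)=\zeta'(-1)-\frac1{12}\log\frac\al2,\qquad \al\ge1.
\end{equation}
To our knowledge, a complete expansion has not been published for any $\al$ other than an even integer. We give one here for every $\al>0$.

The answer involves Hodge integrals. Let $\M_{g,k}$ be the moduli space of stable $k$-pointed curves of genus $g$, let $\psi_1,\dots,\psi_k$ be its cotangent line classes, and let $\cC_g(z)=\sum_j\lambda_jz^j$ be the Chern polynomial of the Hodge bundle. For $g\ge2$ put
\begin{equation}\label{rg}
r_g(\al):=\al^{g-1}\sum_{k=0}^{3g-3}\frac{(-1)^k}{k!}\int_{\M_{g,k}}
\cC_g\Bigl(-\frac2\al\Bigr)^2\,\cC_g\Bigl(\frac1\al\Bigr)\prod_{i=1}^k\frac{\psi_i^2}{1-\psi_i}.
\end{equation}
This is a Laurent polynomial in $\al$. Cubic Hodge integrals of this special type were related in \cite{DY,DLYZ2} to formal even polynomial perturbations of the Gaussian unitary ensemble. We collect the numbers \eqref{rg} in the formal series
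\begin{equation}\label{H}
H(x):=\Bigl(\frac{x^2}2-\frac18\Bigr)\log\rho(x)-\frac{3x^2}{4\al}+\frac x2\log2\pi-\frac{\log x}{24}+\sum_{g\ge2}\frac{r_g(\al)}{x^{2g-2}}.
\end{equation}

\begin{thm}[Hodge-Freud correspondence]\label{main}
Let $\al>0$, $\al\ne1$, and $\gamma:=\max(\al,1/\al)-1$. As $n\to\infty$ there is an asymptotic expansion
\begin{equation}\label{main-exp}
\log D_n\sim H\bigl(n+\tfrac12\bigr)+H\bigl(n-\tfrac12\bigr)+C(\al)
+\sum_{k\ge1}\sum_{j\ge0}\Bigl(s_{k,j}+\frac{(-1)^n}{n}\tilde s_{k,j}\Bigr)n^{-k\gamma-j}.
\end{equation}
The coefficients $s_{k,j},\tilde s_{k,j}$ vanish if $\al$ is an even integer, and are constants if $\al$ is not an integer. If $\al$ is an odd integer, they are polynomials in $\log n$ of degree at most $k-1$.
\end{thm}

Here $\sim$ means that for every $M$ all sufficiently long partial sums have error $O(n^{-M})$. Taking differences in \eqref{main-exp} gives the complete expansions of $h_n$ and $b_n$. We call the double sum the \emph{singular part}. The \emph{regular part} has the form
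\begin{equation}\label{fg}
H\bigl(n+\tfrac12\bigr)+H\bigl(n-\tfrac12\bigr)=n^2\log\rho(n)-\frac{3n^2}{2\al}+n\log2\pi-\frac{\log n}{12}+\sum_{g\ge2}\frac{f_g(\al)}{n^{2g-2}}
\end{equation}
with Laurent polynomials $f_g$, so $C(\al)$ is the constant of \eqref{ckm}. We do not evaluate this constant for $\al<1$.

To prove the theorem, we split $h_n$ into a contribution of the two edges of the equilibrium measure and a contribution of the origin. As in \cite{KM}, the singularity of the weight produces a jump on the imaginary axis in a Riemann--Hilbert problem; see also \cite{BB,WZ}, where integral equations are used near the origin. We turn this jump into a scalar equation whose kernel is a contraction for every $\al>0$, and which can therefore be expanded to all orders. The edge contribution is a series in $1/n$ with coefficients rational in $\al$. For even $\al$ we identify it through the uniqueness of the formal solution to Freud's difference equation, using the Euler--Lagrange equation for cubic Hodge integrals from~\cite{LYZZ}. Rationality then extends the identification to all $\al$.

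The proof also yields the coefficients of the singular part. Denote $\theta:=\kappa\sin\frac{\pi\al}2$, and for a function $F$ on $\RR_+$ put
\begin{equation}\label{Phi}
\Phi_m[F]:=\frac2{\pi^m}\int_{\RR_+^m}\frac{F(t_1)\cdots F(t_m)\,dt_1\cdots dt_m}{(t_1+t_2)\cdots(t_{m-1}+t_m)},\qquad m\ge1.
\end{equation}

\begin{prp}\label{first}
For $\al>1$, the expansion \eqref{main-exp} holds with $s_{1,j}=0$ for all $j$ and
\[
\tilde s_{1,0}=-\frac{\theta\,\Gamma(\al+1)}{\pi}\Bigl(\frac{\al-1}{2\al}\Bigr)^{\al+1},\qquad
s_{2,0}=-\frac{\theta^2\,\Gamma(\al+1)^2}{2\pi^2\al(2\al+1)}\Bigl(\frac{\al-1}{2\al}\Bigr)^{2\al}.
\]
For $\al<1$, let $F_0(t):=\exp\bigl(-\theta t^\al\tan\frac{\pi\al}2\bigr)\sin(\theta t^\al)$. Then
\[
s_{1,0}=-\frac{\al}{1-\al}\sum_{m\ \mathrm{even}}\Phi_m[F_0],\qquad
\tilde s_{1,0}=-\frac12\sum_{m\ \mathrm{odd}}\Phi_m[F_0],
\]
and both series converge geometrically.
\end{prp}

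Our first application concerns the volume $V_{n,\al}$ of the set of Hermitian $n\times n$ matrices $X$ with $\tr|X|^\al\le1$, taken for the Euclidean structure $\tr X^2$. The first terms of the asymptotics of the volumes of such Schatten balls were studied in \cite{SR,KPT,So}. Below, $B_k$ are the Bernoulli numbers.

\begin{prp}\label{schatten}
For $\al\neq1$, the asymptotic expansion of $\log V_{n,\al}$ is the sum of the singular part of \eqref{main-exp} and of
\begin{align*}
&-\Bigl(\frac12+\frac1\al\Bigr)n^2\log n+\Bigl(\frac12\log\frac\pi2+\frac34+\frac{2\log(\al\kappa)-1}{2\al}\Bigr)n^2-\log n+\frac12\log\frac\al{2\pi}\\
&\qquad+C(\al)-\zeta'(-1)+\sum_{g\ge2}\Bigl(f_g(\al)-\frac{B_{2g}}{4g(g-1)}-\frac{B_g\,\al^{g-1}}{g(g-1)}\Bigr)n^{2-2g}.
\end{align*}
\end{prp}

At $\al=1$ the exponent $\gamma$ vanishes, and logarithms take the place of the powers $n^{-k\gamma}$. This case occurs in the study of Lanczos coefficients~\cite{LKMK} and in the six-vertex model~\cite{BB}. Let $A_n(4)$ be the number of $n\times n$ alternating sign matrices, counted with weight $4$ for each entry $-1$, and let $\gamma_E$ be Euler's constant.

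\begin{thm}\label{marginal}
Let $\al=1$, and let $L>1$ be the solution of $L=\log(4enL)$. There are constants $c_k,d_k$ such that, to all orders in $1/L$,
\begin{align}
&\log D_n\sim n^2\Bigl(\log\frac{\pi n}2-\frac32\Bigr)+n\log2\pi-\frac{\log n}{12}+C(1)+\sum_{k\ge2}\frac{c_k}{L^k},\label{D1}\\
&b_n\sim\frac{\pi n}2+(-1)^n\sum_{k\ge2}\frac{d_k}{L^k},\label{b1}\\
&\log A_n(4)\sim n^2\log\frac\pi2-n\log2+\frac{\log 2n}{12}-\zeta'(-1)+\sum_{k\ge2}\frac{c_k}{L^k}.\label{asm}
\end{align}
The first of these constants are
\[
c_2=-\frac1{24},\qquad c_3=\frac{12\gamma_E-11}{144},\qquad d_2=\frac\pi4,\qquad d_3=\frac{\pi(3-2\gamma_E)}4 .
\]
\end{thm}

In particular, the relative error in the leading asymptotics of $A_n(4)$ has the exact order $(\log n)^{-2}$. Leading oscillating corrections of the kind given by $\tilde s_{1,0}$ and $d_2$ go back to~\cite{KM}.

\paragraph{Organization of the paper.}
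Section~\ref{sec-rh} splits $h_n$ into two contributions. The one coming from the origin is expanded in Section~\ref{sec-sing}, and the one coming from the edges is computed in Section~\ref{sec-reg}. Section~\ref{sec-main} completes the proof of Theorem~\ref{main}, and Section~\ref{sec-app} contains the remaining proofs and an example.

\section{The Riemann--Hilbert problem of the Freud weight}\label{sec-rh}

In this section we derive an exact formula for $h_n$, valid for all $\al>0$ and large $n$. Throughout, $\al$ is fixed, and $c$ denotes positive constants independent of $n$.

\subsection{The phase function}

Put $V(z):=\kappa(\pm z)^\al$ for $\pm\re z>0$. The substitution $x=2\rho(n)z$ turns the Freud weight into $e^{-nV(z)}$. The equilibrium measure of $V$ is the Ullman distribution, which is the average of the arcsine laws on $[-s,s]$ with respect to $d(s^\al)$, $0<s<1$; see \cite[Section IV.5]{ST}. Its logarithmic transform
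\[
\fg(z):=\int_0^1\log\frac{z+\sqrt{z^2-s^2}}2\,d(s^\al),\qquad z\notin(-\infty,1],
\]
satisfies $\fg_++\fg_-=V+\ell$ on $[-1,1]$, where $\ell=-2/\al-2\log2$. Define $\phi:=V+\ell-2\fg$. The function $e^{n\phi}$ is even and analytic outside $[-1,1]\cup i\RR$. The function $\re\phi$ is continuous on $\CC$ and vanishes on $[-1,1]$. For $y>0$ let
\begin{equation}\label{u}
u(y):=-\re\phi(iy)=2\int_0^1\operatorname{arcsinh}\frac ys\,d(s^\al)-\kappa y^\al\cos\frac{\pi\al}2 .
\end{equation}

\begin{lem}\label{phase}
The function $\phi$ has the following properties.

{\rm(i)} It is positive on $(1,\infty)$, and near $z=1$
\[
\phi(z)=\frac{4\sqrt2\,\al}3(z-1)^{3/2}\Bigl(1+\sum_{j\ge1}\phi_j(\al)(z-1)^j\Bigr),
\]
where the $\phi_j$ are polynomials.

{\rm(ii)} Every point of $(-1,1)$ has a neighbourhood in which $\re\phi<0$ off the real axis.

{\rm(iii)} If $\al$ is not an odd integer, then for $0<y<1$
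\begin{equation}\label{u-exp}
u(y)=u_*y^\al+\sum_{j\ge0}u_jy^{2j+1},\quad u_*=\theta\tan\frac{\pi\al}2,\quad
u_j=\frac{2\al\binom{-1/2}{j}}{(2j+1)(\al-1-2j)}.
\end{equation}
If $\al=2m+1$, the same formula holds with $(u_*+u_m)y^\al$ replaced by $(u'\log y+u'')y^\al$ for some constants $u',u''$. For $\al=1$ we have $u(y)=2y\log(2e/y)+O(y^3)$.
\end{lem}

\begin{proof}
For $z>1$ we have $\fg'(z)=\al z^{\al-1}\int_0^{1/z}s^{\al-1}(1-s^2)^{-1/2}ds$. The same integral over $[0,1]$ equals $\kappa/2$. Hence
\[
\phi'(z)=2\al z^{\al-1}\int_1^z\frac{s^{-\al}\,ds}{\sqrt{s^2-1}},\qquad\phi(1)=0,
\]
which gives (i).

In the first quadrant the last formula reads
\[
\frac{\phi'(z)}{2i\al}=z^{\al-1}\int_z^1\frac{s^{-\al}\,ds}{\sqrt{1-s^2}}.
\]
The right-hand side is positive on $(0,1)$. As $z\to0$ in the closed quadrant, it is asymptotic to $1/(\al-1)$, $\log(1/z)$ or $cz^{\al-1}$, according as $\al>1$, $\al=1$ or $\al<1$. In each case its real part is positive for small $z$. So $\p_y\re\phi=-\im\phi'<0$ near $[0,1)$ in this quadrant, and (ii) follows by symmetry.

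The derivative of the first term on the right of \eqref{u} is
\[
2\al y^{\al-1}\int_0^{1/y}\frac{s^{\al-1}ds}{\sqrt{1+s^2}}
=2\al y^{\al-1}\Bigl(J(\al)+\sum_{j\ge0}\binom{-1/2}{j}\frac{y^{2j+1-\al}}{\al-1-2j}\Bigr),
\]
where we expanded the integrand at infinity. The integration constant $J(\al)$ is meromorphic in $\re\al>0$. For $\al<1$ it is the integral over $(0,\infty)$, which equals $\kappa/(2\cos\frac{\pi\al}2)$. This proves \eqref{u-exp}. For $\al=2m+1$ the term $j=m$ integrates to a logarithm instead. For $\al=1$, direct integration gives $u(y)=2\operatorname{arcsinh}y+2y\operatorname{arcsinh}(1/y)$.
\end{proof}

By (i), the function $\zeta=(3n\phi/4)^{2/3}$ is a conformal coordinate near $1$. Fix small discs around $\pm1$, symmetric to each other. By (i) and (ii) we can choose a lens around $(-1,1)$, symmetric in both axes, with the following properties:
\begin{itemize}
\item in the disc around $1$, its two boundary arcs (the lips) are the curves $\arg\zeta=\pm2\pi/3$;
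\item $\re\phi<0$ on the lips, except at $\pm1$;
\item the lens meets the imaginary axis in a segment $\Gamma=[-iy_0,iy_0]$, which we orient upwards.
\end{itemize}
By (iii) we can take $y_0<1$ so small that, for $0<y\le y_0$,
\begin{equation}\label{u-low}
u(y)\ge c\,y^{\min(\al,1)}\quad(\al\ne1),\qquad u(y)\ge y\log(2e/y)\quad(\al=1).
\end{equation}

\subsection{The edge problem}

Let $Y$ be the solution of the Fokas--Its--Kitaev problem~\cite{FIK} for the weight $e^{-nV}$ and degree $n$. It has the jump $\left(\begin{smallmatrix}1&e^{-nV}\\0&1\end{smallmatrix}\right)$ on $\RR$, and $Yz^{-n\sigma_3}=I+Y_1/z+\cdots$ at infinity, with
\[
(Y_1)_{12}=-\frac{h_n}{2\pi i\,(2\rho(n))^{2n+1}}.
\]
Its boundary values are continuous, because the weight is H\"older continuous. Define
\[
S:=e^{-n\ell\sigma_3/2}\,Y\,e^{-n(\fg-\ell/2)\sigma_3}\times
\begin{cases}
I&\text{outside the lens},\\
\left(\begin{smallmatrix}1&0\\ \mp e^{n\phi}&1\end{smallmatrix}\right)&\text{inside the lens, }\pm\im z>0.
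\end{cases}
\]
Then $S$ is bounded, $S=I+S_1/z+\cdots$, and
\begin{equation}\label{hS}
h_n=2\pi\rho(n)^{2n+1}e^{-2n/\al}\cdot(-2i)(S_1)_{12}.
\end{equation}
Orient $\RR$ and the lips from left to right. The jumps $S_-^{-1}S_+$ on $(-1,1)$, on $\RR\setminus[-1,1]$ and on the lips are, respectively,
\begin{equation}\label{jumps}
\mat01{-1}0,\qquad\mat1{e^{-n\phi}}01,\qquad\mat10{e^{n\phi}}1 .
\end{equation}
There is one more jump, on $\Gamma$. At the point $iy$ with $y>0$, the limits of $\phi$ from the right and from the left are $-u(y)\pm i\theta y^\al-i\pi$. At $-iy$ they are the complex conjugates of these. So on both halves of $\Gamma$
\begin{equation}\label{jumpG}
S_+(iy)=S_-(iy)\mat10{2if(y)}1,\qquad f(y):=(-1)^ne^{-nu(|y|)}\sin\bigl(n\theta|y|^\al\bigr).
\end{equation}

We first solve the problem in which \eqref{jumpG} is omitted, by the standard construction of \cite[Section 7]{DKMVZ}. Let
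\[
N:=\frac12\mat{a+a^{-1}}{-i(a-a^{-1})}{i(a-a^{-1})}{a+a^{-1}},\qquad a:=\Bigl(\frac{z-1}{z+1}\Bigr)^{1/4}.
\]
Let $P$ be equal to $N$ outside the two discs, and to the Airy parametrices inside them, so that $P(-z)=\sigma_3P(z)\sigma_3$. On the circle around $1$ we have, uniformly,
\begin{equation}\label{match}
PN^{-1}\sim I+\sum_{k\ge1}\frac{\Delta_k}{n^k},\qquad\Delta_k=\phi^{-k}NM_kN^{-1}.
\end{equation}
Here the $M_k$ are universal constant matrices, and the $\Delta_k$ are meromorphic in the disc with a pole only at $1$.

We look for a solution in the form $S^\circ=RP$. Then $R$ has jumps $I+O(1/n)$ on the circles. Its other jumps lie on the parts of the lips and of $\RR\setminus[-1,1]$ outside the discs, and are $I+O(e^{-cn})$ in $L^1\cap L^\infty$. For large $n$ this small norm problem has a solution with $\det R=1$, for which $R-I$ is a Cauchy integral with square integrable density. Thus $S^\circ$ has the jumps \eqref{jumps} and no jump on $\Gamma$. Write $S^\circ=I+S_1^\circ/z+o(1/z)$ as $z\to i\infty$, and put
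\[
E_n:=-2i(S^\circ_1)_{12},\qquad\xi(y):=S^\circ(iy)\binom01,\quad 0<|y|<y_0.
\]

\begin{lem}\label{edge}
{\rm(i)} There are Laurent polynomials $e_k$ such that, for every $\al>0$,
\[
E_n\sim E(n):=1+\sum_{k\ge1}e_k(\al)n^{-k}.
\]

{\rm(ii)} The restrictions $\xi^\pm$ of $\xi$ to $\pm y>0$ extend analytically to fixed complex neighbourhoods of $[0,y_0]$ and $[-y_0,0]$, where they have uniform asymptotic expansions in powers of $1/n$. Moreover,
\[
\xi^\pm(0)=\frac1{\sqrt2}\binom{\pm1}1+O(1/n),\qquad \det\bigl(\xi^+(y),\xi^-(y)\bigr)=1\ \text{ near }y=0 .
\]
\end{lem}

\begin{proof}
As in \cite{DKMVZ}, $R\sim\sum_{k\ge0}R^{(k)}n^{-k}$ with $R^{(0)}=I$. Outside the discs, $R^{(k)}$ is the sum of the principal parts at $\pm1$ of the function $\sum_{j=1}^kR^{(k-j)}\Delta_j$, formed inside the discs. Inside the discs, $R^{(k)}$ is this sum of principal parts minus the function itself. By Lemma~\ref{phase}(i) and \eqref{match}, the Laurent coefficients of $\Delta_j$ at $\pm1$ lie in $\CC[\al,\al^{-1}]$. By induction the same is true of the coefficients of $R^{(k)}$, inside and outside. Since $N_{12}=i/(2z)+\cdots$, we get (i).

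For (ii), let $N^\pm$ be the continuation of $N$ from $\pm\im z>0$ through $(-1,1)$. Then $\xi^\pm(y)$ is the second column of $RN^\pm$ at $iy$. It is analytic near $0$ because $R$ is. It is analytic near $\pm y_0$ because the second column of $S^\circ$ has no jump on the lips.

Write $R=R'+R''$, where $R''$ is the part of the Cauchy integral not taken over the circles. The matrix $R'$ is analytic near $\Gamma$ and has a uniform expansion there. If $d$ is the distance from $z$ to the contour, then $R''(z)=O(e^{-cn}d^{-1/2})$ by the Cauchy--Schwarz inequality. The second column of $R''N^\pm$ is analytic, so averaging it over small discs shows that it is uniformly $O(e^{-cn})$. This gives the expansions.

The values at $0$ follow from $a_\pm(0)=e^{\pm i\pi/4}$. By the first jump in \eqref{jumps}, the continuation of $\xi^+$ to small negative $y$ is the first column of $S^\circ(iy)$. The last assertion is therefore the identity $\det S^\circ=1$.
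\end{proof}

\subsection{An integral equation on the imaginary axis}

Define $b(y,t)$ for $0<|y|,|t|<y_0$ by
\begin{equation}\label{b}
\frac{\det(\xi(y),\xi(t))}{t-y}=-\frac{\mathbf 1_{yt<0}}{|y|+|t|}+b(y,t).
\end{equation}
On each of the four squares determined by the signs of $y$ and $t$, Lemma~\ref{edge}(ii) represents $b$ as an analytic function vanishing for $y=t$, divided by $t-y$. So $b$ extends analytically to a fixed neighbourhood of each closed square, and has there a uniform expansion in powers of $1/n$.

Let $\cK$ and $\cB$ be the integral operators with kernels $\mathbf 1_{yt<0}/(\pi(|y|+|t|))$ and $b(y,t)/\pi$. The operator $\cK$ commutes with dilations, and $\|\cK\|\le1$ on $L^2(\RR)$ by Hilbert's inequality. The next proposition uses the usual passage from a nilpotent jump to an integral equation~\cite{IIKS}.

\begin{prp}\label{split}
Let $\xi_1$ be the first component of $\xi$. The bounded function $p_1(y):=S_{12}(iy)$ satisfies
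\begin{equation}\label{inteq}
p_1+(\cK-\cB)(fp_1)=\xi_1\quad\text{on }(-y_0,y_0),
\end{equation}
and
\begin{equation}\label{hEI}
h_n=2\pi\rho(n)^{2n+1}e^{-2n/\al}\,(E_n+I_n),\qquad I_n:=\frac2\pi\int_{-y_0}^{y_0}f\,\xi_1\,p_1\,dy .
\end{equation}
\end{prp}

\begin{proof}
Put $X:=S(S^\circ)^{-1}=(SP^{-1})R^{-1}$. The factor $SP^{-1}$ is bounded and is $I+O(1/z)$ at infinity. Since $\det R=1$, the matrix $R^{-1}-I$ is a Cauchy integral with square integrable density. Hence $X-I$ is the Cauchy integral of $X_+-X_-$, and this difference vanishes off $\Gamma$.

Let $p(y)$ be the second column of $S(iy)$, which is continuous across $\Gamma$. For a vector $w$, the first component of $S^\circ(it)^{-1}w$ is $\det(w,\xi(t))$. So \eqref{jumpG} gives
\[
X(z)w=w+\frac i\pi\int_{-y_0}^{y_0}\frac{f(t)\det(w,\xi(t))\,p(t)}{it-z}\,dt .
\]
Take $w=\xi(y)$ and let $z\to iy$. The numerator vanishes at $t=y$, and we obtain
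\[
p(y)=\xi(y)+\frac1\pi\int_{-y_0}^{y_0}\frac{\det(\xi(y),\xi(t))}{t-y}f(t)p(t)\,dt .
\]
The first component of this equation is \eqref{inteq}. Taking instead $w=\binom01$ and $z\to i\infty$, we find $(S_1-S_1^\circ)_{12}=\frac i\pi\int f\xi_1p_1\,dt$. Together with \eqref{hS} this gives \eqref{hEI}.
\end{proof}

If $\al$ is an even integer, then $\theta=0$ and $I_n=0$.

\section{The singular part}\label{sec-sing}

We now expand $I_n$. The relevant length scale $\eta$ and small parameter $\delta$ are
\[
(\eta,\delta):=
\begin{cases}
(n^{-1},\,n^{1-\al}),&\al>1,\\
\bigl((2nL)^{-1},\,L^{-1}\bigr),&\al=1,\\
(n^{-1/\al},\,n^{1-1/\al}),&\al<1,
\end{cases}
\]
with $L$ as in Theorem~\ref{marginal}. Note that $\delta=n^{-\gamma}$ for $\al\ne1$, and $\eta=\delta/n$ for $\al<1$.

Call a sequence $x_n$ in a Banach space \emph{expandable} if, along even $n$ and along odd $n$ separately,
\[
x_n\sim\sum_{k,j\ge0}x_{k,j}\,\delta^kn^{-j},
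\]
in the sense that long partial sums have error $O(\delta^M)$ for any given $M$. If $\al\ge3$ is an odd integer, $x_{k,j}$ may be a polynomial in $\log n$ of degree at most $k$. Otherwise it is constant. For $\al=1$ the terms with $j>0$ are negligible, and we omit them.

Sums and products of expandable sequences are expandable. So is the inverse of an expandable sequence of operators with invertible leading term $x_{0,0}$, by the Neumann series. The sequence $\eta$ is expandable, and all its terms have $j\ge1$.

Define $F(t):=(-1)^nf(\eta t)$ for $|t|<y_0/\eta$, and $F(t):=0$ otherwise. Let
\[
\omega(t):=e^{-\varepsilon|t|^\beta},\qquad\beta:=\min(\al,\tfrac12),\qquad G:=F/\omega^2 .
\]

\begin{lem}\label{G}
Let $\varepsilon>0$ be small. If $\al\ge1$, then $G/\delta$ is expandable in $L^\infty(\RR)$. If $\al<1$, then $G$ is expandable in $L^\infty(\RR)$, and its leading term $F_0(|t|)/\omega(t)^2$ has norm less than $1$.
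\end{lem}

\begin{proof}
Since $G$ is even, we take $t\ge0$. We claim that
\begin{equation}\label{tail}
nu(\eta t)\ge ct^\beta,\qquad 1\le t\le y_0/\eta .
\end{equation}
For $\al\ne1$ this is immediate from \eqref{u-low}. For $\al=1$ we have $\log(2e/\eta)=L$, so $L-\log t\ge1$ in this range. Then $L\le(L-\log t)(1+\log t)$, and \eqref{u-low} gives
\[
nu(\eta t)\ge\frac{t(L-\log t)}{2L}\ge\frac t{2(1+\log t)},
\]
which proves the claim. For small $\varepsilon$ and any fixed $\tau>0$, it follows from \eqref{tail} that $G$ is smaller than every power of $\delta$ on $t\ge\delta^{-\tau}$.

Now let $0\le t\le\delta^{-\tau}$ with $\tau$ small. By Lemma~\ref{phase}(iii),
\begin{equation}\label{F}
F(t)=
\begin{cases}
e^{-u_0t}\sin(\theta\delta t^\al)\exp\bigl(-u_*\delta t^\al-\sum_{j\ge1}u_jn^{-2j}t^{2j+1}\bigr),&\al>1,\\[2pt]
e^{-t}\sin(\pi\delta t/2)\exp\bigl(\delta\,t\log t+O(n^{-2}t^3)\bigr),&\al=1,\\[2pt]
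F_0(t)\exp\bigl(-\delta\sum_{j\ge0}u_j\eta^{2j}t^{2j+1}\bigr),&\al<1.
\end{cases}
\end{equation}
If $\al=2m+1\ge3$, the two terms with $u_*$ and $u_m$ in the first line are replaced by $-\delta t^\al(u'\log t-u'\log n+u'')$.

In each line the argument of the last exponential is bounded by a positive power of $\delta$. For $\al\ge1$ so is the argument of the sine. Taylor's formula therefore gives an expansion of the required form. Its remainders are arbitrarily high powers of $\delta$ times the first factor $e^{-u_0t}$, $e^{-t}$ or $F_0(t)$. Each of its coefficients is this first factor times a polynomial in $t$, $t^\al$ and $t^\al\log t$.

We have $u_0>0$ for $\al>1$ and $u_*>0$ for $\al<1$. Hence, for small $\varepsilon$, the coefficients remain bounded after division by $\omega^2$, and are smaller than every power of $\delta$ on $t\ge\delta^{-\tau}$. So $G$ is expandable. For $\al\ge1$ the sine supplies the factor $\delta$.

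Finally let $\al<1$ and $4\varepsilon<u_*$. Since $t^\beta\le1+t^\al$,
\[
|F_0(t)|/\omega(t)^2\le e^{2\varepsilon}\sup_{s\ge0}e^{-u_*s/2}|\sin\theta s| .
\]
The supremum is less than $1$ and does not depend on $\varepsilon$. This proves the last assertion.
\end{proof}

\begin{prp}\label{In}
The sequence $nI_n/\delta$ is expandable. The terms with $j=0$ of its expansion are those of the geometrically convergent series
\begin{equation}\label{j0}
\frac{n\eta}\delta\sum_{m\ge1}(-1)^{mn}\,\Phi_m[F].
\end{equation}
If $\al>1$, the terms with $k=0$ are constant multiples of $(-1)^nn^{-j}$.
\end{prp}

\begin{proof}
Put $\hat\xi(t):=\xi_1(\eta t)$, and let $\hat\cB$ have the kernel $b(\eta t,\eta t')/\pi$. Both are extended by zero outside $|t|,|t'|<y_0/\eta$. By \eqref{inteq}, the function $\hat p(t):=p_1(\eta t)$ satisfies
\[
\hat p+(-1)^n(\cK-\eta\hat\cB)(F\hat p)=\hat\xi
\]
for $|t|<y_0/\eta$. We use this equation to define $\hat p$ for the other $t$, which does not change $F\hat p$. Then $q:=\omega\hat p$ lies in $L^2(\RR)$, and
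\begin{equation}\label{q}
\bigl(1+(-1)^n\,\omega(\cK-\eta\hat\cB)\omega\,G\bigr)q=\omega\hat\xi,\qquad
I_n=\frac{2(-1)^n\eta}\pi\int_\RR\omega\hat\xi\,Gq\,dt .
\end{equation}

Apply Taylor's formula at the origin to the coefficients of the $1/n$-expansions of $\xi_1$ and $b$, on each half-line and each square. Since $\omega$ decays faster than every power, we see that $\omega\hat\xi$ is expandable in $L^2(\RR)$, and that $\omega\hat\cB\omega$ is expandable in the Hilbert--Schmidt norm.

By Lemma~\ref{G}, the operator in \eqref{q} is then expandable. Its leading term is $1\pm\omega\cK\omega G_{0,0}$ with $\|G_{0,0}\|_\infty<1$. This is invertible because $\|\omega\cK\omega\|\le1$, so $q$ is expandable. The factor $n\eta G/\delta$ equals $G/\delta$, $G/2$ or $G$ according as $\al>1$, $\al=1$ or $\al<1$. It is expandable in each case, and hence so is $nI_n/\delta$.

To find the terms with $j=0$ we drop $\eta\hat\cB$ and replace $\hat\xi$ by $\operatorname{sgn}(t)/\sqrt2$. On odd functions, $\cK$ acts as the operator on $L^2(\RR_+)$ with kernel $-1/(\pi(t+t'))$. The Neumann series for \eqref{q} then gives \eqref{j0}, with $|\Phi_m[F]|\le\|\omega\|_2^2\,\|G\|_\infty^m$.

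For $\al>1$, the terms with $k=0$ come only from the part of $I_n$ that is linear in $G$. This part carries the factor $(-1)^n$.
\end{proof}

\section{The regular part}\label{sec-reg}

By \eqref{hEI} and Lemma~\ref{edge}(i), the edges contribute to $\log h_n$ the formal series
\[
\fh(x):=\log2\pi+(2x+1)\log\rho(x)-\frac{2x}\al+\log E(x),
\]
evaluated at $x=n$. In this section we compute this series.

\begin{thm}\label{reg}
For every $\al>0$ we have $\fh(x)=H(x+\frac32)-H(x-\frac12)$.
\end{thm}

We need two known facts about the potentials
\[
\cH_g(t):=\sum_{k}\sum_{i_1,\dots,i_k\ge0}\frac{t_{i_1}\cdots t_{i_k}}{k!}\int_{\M_{g,k}}\cC_g(-1)^2\,\cC_g(\tfrac12)\,\psi_1^{i_1}\cdots\psi_k^{i_k}.
\]
The series $v:=\p_{t_0}^2\cH_0$ solves $v=\sum_it_iv^i/i!$. Put $v_j:=\p_{t_0}^jv$ and $\deg v_j:=j$.

\medskip
\noindent(A) (See \cite{DLYZ1,DLYZ2} and \cite[Section 5]{LYZZ}.) One has $\cH_1=\frac1{24}\log v_1-\frac v{16}$. For $g\ge2$ one has $\cH_g=Q_g(v_1,\dots,v_{3g-2})$, where $Q_g\in\CC[v_1^{\pm1},v_2,\dots,v_{3g-2}]$ is homogeneous of degree $2g-2$.

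\medskip
\noindent(B) (See \cite[Theorem 1.1, Propositions 3.6 and 5.1]{LYZZ} with $p=q=1$; cf.~\cite{DLYZ2}.) Substitute
\[
t_i=\sum_{k\ge1}k^{i+1}\binom{2k}kT_k-1+x\delta_{i,0}+\delta_{i,1},
\]
and put $\widetilde T_k:=T_k-\frac12\delta_{k,1}$ and $\Lambda:=e^{\e\p_x}$. Then
\begin{equation}\label{W}
W:=(\Lambda-\Lambda^{-1})(\Lambda^{1/2}-\Lambda^{-1/2})\sum_{g\ge0}2^{g-1}\e^{2g-2}\cH_g
\end{equation}
satisfies in $\CC[[x-1,T,\e]]$ the Euler--Lagrange equation
\begin{equation}\label{EL}
\sum_{k\ge1}k\widetilde T_k\res\bigl(\Lambda+e^W\Lambda^{-1}\bigr)^{2k}+x+\frac\e2=0,
\end{equation}
where $\res$ is the coefficient of $\Lambda^0$.

\begin{proof}[Proof of Theorem~\ref{reg}]
There are three steps. In the first two, $\al=2\nu$ with a positive integer $\nu$, so that $\kappa=4^\nu/\bigl(\nu\binom{2\nu}\nu\bigr)$.

\medskip
\noindent\textbf{Step I.} We show that the series
\[
W_*(x):=H(x+\tfrac32)-H(x+\tfrac12)-H(x-\tfrac12)+H(x-\tfrac32)
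\]
solves, with $\e=1$, the equation
\begin{equation}\label{freud}
\nu\res\bigl(\Lambda+e^{W}\Lambda^{-1}\bigr)^{2\nu}=x+\frac12 .
\end{equation}

By (A) we have $W=v+\sum_{g\ge1}\e^{2g}W_g$, where $W_g\in\CC[v_1^{\pm1},v_2,\dots]$ is homogeneous of degree $2g$. Set $T_k=0$ for $k>\nu$, and let $w:=e^v$. At $\e=0$, equation \eqref{EL} reads
\[
x=U(w),\qquad U(w):=-\sum_{k=1}^\nu k\binom{2k}k\widetilde T_kw^k .
\]
Thus $\p_x=U'(w)^{-1}\p_w$. It follows that $x$, $v_1^{-1}$ and all $v_j$ with $j\ge1$ are polynomials in $T_1,\dots,T_\nu$, $w^{\pm1}$ and $U'(w)^{-1}$. The same is then true of the coefficient of each power of $\e$ in \eqref{EL}.

At $T=0$ we have $U(w)=w$, so $(w-1,T)$ and $(x-1,T)$ are equivalent formal coordinates. By (B), each of these coefficients is a rational function of $(w,T)$ with zero Taylor series at $(1,0)$. It therefore vanishes wherever $wU'(w)\ne0$. In particular we may put $\widetilde T_k=-\delta_{k,\nu}$. Then $x=\nu\binom{2\nu}\nu w^\nu$, that is,
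\begin{equation}\label{vrho}
v=2\log\rho(x)=\nu^{-1}\log x+\mathrm{const}.
\end{equation}
Now $W_g$ is a multiple of $x^{-2g}$, so we may also put $\e=1$. Equation \eqref{EL} becomes \eqref{freud}.

It remains to evaluate \eqref{W} on \eqref{vrho}. Only the second derivatives of the $\cH_g$ enter. In genus zero and one,
\[
\frac v2=\p_x^2\Bigl(\frac{x^2}2\log\rho(x)-\frac{3x^2}{4\al}\Bigr),\qquad
\frac{\log v_1}{24}-\frac v{16}=-\frac{\log x}{24}-\frac{\log\rho(x)}8+\mathrm{const},
\]
in agreement with \eqref{H}.

For $g\ge2$, the value of $Q_g$ on \eqref{vrho} is $q_gx^{2-2g}$ with a constant $q_g$. To find $q_g$, take $t_1=0$ and $t_i=-\nu^{i-1}$ for $i\ge2$ in (A). This is allowed because at $t_1=0$ the coefficients of the powers of $t_0$ are polynomials in $t_2,t_3,\dots$. Then $v=\nu^{-1}\log(1+\nu t_0)$. Setting $t_0=0$ and using the homogeneity of $Q_g$, we get
\[
\nu^{2g-2}q_g=\sum_k\frac{(-1)^k}{k!}\int_{\M_{g,k}}\cC_g(-1)^2\,\cC_g(\tfrac12)\prod_{i=1}^k\frac{\nu\psi_i^2}{1-\nu\psi_i}.
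\]
Since $\dim\M_{g,k}=3g-3+k$, a term of degree $d$ in the Hodge classes carries the factor $\nu^{3g-3-d}$. So the right-hand side equals $\nu^{3g-3}\al^{1-g}r_g(\al)$, and $2^{g-1}q_g=r_g(\al)$. Hence $W=W_*$.

\medskip
\noindent\textbf{Step II.} We show that $\fh(x)-\fh(x-1)=W_*(x)$.

Integrating $(x\pi_n^2e^{-x^{2\nu}})'$ over $\RR$ gives
\[
2\nu\int_\RR x^{2\nu}\pi_n^2e^{-x^{2\nu}}dx=(2n+1)h_n.
\]
By the three-term recurrence, this is \eqref{freud} with $x=n$ and $e^{W(n)}=b_n^2$, which is Freud's equation. Since $I_n=0$, the asymptotic expansion of $\log b_n^2$ is $\fh(n)-\fh(n-1)$. So $\fh(x)-\fh(x-1)$ is a formal solution of \eqref{freud}.

The exponentials of this solution and of $W_*$ both have the form
\[
\rho(x)^2\Bigl(1+\sum_{k\ge1}a_kx^{-k}\Bigr).
\]
Substitute such a series for $e^W$ in \eqref{freud} and divide by $x$. The coefficient of $x^{-k}$ on the left is $\nu a_k$ plus a polynomial in $a_1,\dots,a_{k-1}$. The $a_k$ are thus uniquely determined, and the two solutions coincide.

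\medskip
\noindent\textbf{Step III.} We pass to arbitrary $\al>0$ by continuation in the parameter, a device also used in \cite[Section 5]{LYZZ}. From \eqref{H} we have
\begin{align*}
H(x+\tfrac32)-H(x-\tfrac12)={}&\log2\pi+(2x+1)\log\rho(x)-\frac{6x+3}{2\al}-\frac1{24}\log\frac{2x+3}{2x-1}\\
&+\frac{(x+1)(x+2)}{2\al}\log\Bigl(1+\frac3{2x}\Bigr)-\frac{x(x-1)}{2\al}\log\Bigl(1-\frac1{2x}\Bigr)\\
&+\sum_{g\ge2}r_g(\al)\bigl((x+\tfrac32)^{2-2g}-(x-\tfrac12)^{2-2g}\bigr).
\end{align*}
The second line equals $(x+\frac32)/\al+O(x^{-1})$. Hence
\[
\Theta(x):=\fh(x)-H(x+\tfrac32)+H(x-\tfrac12)
\]
is a power series in $1/x$ without constant term. By Lemma~\ref{edge}(i) and \eqref{rg}, its coefficients are Laurent polynomials in $\al$.

For $\al=2,4,6,\dots$, Step II gives $\Theta(x)=\Theta(x-1)$, and so $\Theta=0$. A Laurent polynomial with infinitely many zeros is zero. Therefore $\Theta=0$ for all $\al>0$.
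\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Let $H_M$ be the truncation of \eqref{H} to $g\le M$, where $M\ge2$, and put
\[
Z_n:=\log D_n-H_M(n+\tfrac12)-H_M(n-\tfrac12).
\]
Since $D_{n+1}/D_n=h_n$, Proposition~\ref{split}, Lemma~\ref{edge}(i) and Theorem~\ref{reg} give, for every $\al>0$,
\begin{equation}\label{diff}
Z_{n+1}-Z_n=\log(1+I_n/E_n)+O(n^{-2M}).
\end{equation}

Let $\al\ne1$. By Proposition~\ref{In},
\begin{equation}\label{logexp}
\log(1+I_n/E_n)\sim\sum_{k\ge1}\sum_{j\ge0}\bigl(s'_{k,j}+(-1)^n\tilde s'_{k,j}\bigr)n^{-1-k\gamma-j}.
\end{equation}
The coefficients vanish for even $\al$, and are constants for non-integer $\al$. For odd $\al$ they are polynomials in $\log n$ of degree at most $k-1$.

In particular, the differences \eqref{diff} are summable. So $Z_n$ converges, and by \eqref{fg} its limit is $C(\al)$. Thus
\begin{equation}\label{sum}
Z_n=C(\al)-\sum_{m\ge n}(Z_{m+1}-Z_m).
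\end{equation}
For $\lambda>0$, the summation formulae of Euler--Maclaurin and Boole give
\begin{equation}\label{EM}
\sum_{m\ge n}\frac1{m^{1+\lambda}}\sim\frac1{n^\lambda}\Bigl(\frac1\lambda+\cdots\Bigr),\qquad
\sum_{m\ge n}\frac{(-1)^m}{m^{1+\lambda}}\sim\frac{(-1)^n}{n^{1+\lambda}}\Bigl(\frac12+\cdots\Bigr),
\end{equation}
where the dots stand for series in positive powers of $1/n$. If the summands are multiplied by $(\log m)^l$, the coefficients become polynomials in $\log n$ of degree at most $l$.

Insert a long partial sum of \eqref{logexp} into \eqref{sum}, and apply \eqref{EM} with $\lambda=k\gamma+j$. This gives \eqref{main-exp} with error $O(n^{1-2M})$. As $M$ is arbitrary, Theorem~\ref{main} follows.\qed

\section{Proofs of Propositions~\ref{first}, \ref{schatten} and Theorem~\ref{marginal}}\label{sec-app}

We first compute the leading singular coefficients and the volumes, and then treat the case $\al=1$.

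\begin{proof}[Proof of Proposition~\ref{first}]
The terms with $j=0$ in \eqref{logexp} are those of $I_n$, and they are given by \eqref{j0}.

For $\al<1$ the leading term of $F$ is $F_0$. So $s'_{1,0}$ and $\tilde s'_{1,0}$ are the sums of $\Phi_m[F_0]$ over even and odd $m$, respectively. They converge geometrically by Lemma~\ref{G}. Now apply \eqref{sum} and \eqref{EM} with $\lambda=(1-\al)/\al$.

For $\al>1$, the last assertion of Proposition~\ref{In} gives $s'_{1,j}=0$, and so $s_{1,j}=0$. The leading term of $F$ is $\delta\theta t^\al e^{-u_0t}$, where $u_0=2\al/(\al-1)$. Using
\begin{equation}\label{beta}
\int_{\RR_+^2}\frac{t_1^at_2^b\,e^{-t_1-t_2}}{t_1+t_2}\,dt_1dt_2=\frac{\Gamma(a+1)\Gamma(b+1)}{a+b+1},
\end{equation}
we obtain from $\Phi_1$ and $\Phi_2$
\[
\tilde s'_{1,0}=\frac{2\theta\,\Gamma(\al+1)}{\pi u_0^{\al+1}},\qquad
s'_{2,0}=\frac{2\theta^2\,\Gamma(\al+1)^2}{\pi^2(2\al+1)u_0^{2\al+1}}.
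\]
By \eqref{sum} and \eqref{EM}, $\tilde s_{1,0}=-\tilde s'_{1,0}/2$ and $s_{2,0}=-s'_{2,0}/(2\al-2)$. These are the stated values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{schatten}]
Let $\Pi_n:=\prod_{k=0}^{n-1}k!$. We compute $\int e^{-\tr|X|^\al}dX$ once by homogeneity and once by Weyl's integration formula, as in \cite{SR,KPT,So}. This gives
\[
\Gamma\Bigl(1+\frac{n^2}\al\Bigr)V_{n,\al}=(2\pi)^{n(n-1)/2}\,\frac{D_n}{\Pi_n}.
\]
It remains to insert \eqref{main-exp}, \eqref{fg}, Stirling's series, and Barnes' series
\begin{equation}\label{barnes}
\log\Pi_n\sim\frac{n^2}2\log n-\frac{3n^2}4+\frac n2\log2\pi-\frac{\log n}{12}+\zeta'(-1)+\sum_{g\ge2}\frac{B_{2g}\,n^{2-2g}}{4g(g-1)},
\end{equation}
and to collect the terms.
\end{proof}

\begin{emp}
In the notation of \cite{LYZZ}, $r_g(\al)=\al^{g-1}R_g(-3/\al,-30/\al^3)$. The polynomials $R_2$ and $R_3$ listed there give
\begin{align*}
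r_2&=-\frac{4\al^3+39\al^2+63\al+4}{5760\,\al^2},\qquad
f_2=-\frac{4\al^3+9\al^2-12\al+4}{2880\,\al^2},\\
f_3&=\frac{8\al^6+528\al^5+99\al^4-1232\al^3+600\al^2-16}{725760\,\al^4}.
\end{align*}
For $\al=2$ we get $f_2=-1/240$ and $f_3=1/1008$, which are the coefficients in \eqref{barnes}, as they must be for the Hermite weight. For $\al=4$ we recover the classical expansion
\[
b_n^2\sim\sqrt{\frac n{12}}\Bigl(1+\frac1{24n^2}-\frac7{576n^4}+\cdots\Bigr).
\]
For $\al=3$, the term $o(1)$ in \eqref{ckm} equals
\[
-\frac{157}{25920\,n^2}+\frac{(-1)^n}{27\,n^3}+O(n^{-4}).
\]
\end{emp}

\begin{proof}[Proof of Theorem~\ref{marginal}]
For $\al=1$ we have $\rho(n)=\pi n/2$ and $n\eta=\delta/2$. By \eqref{F}, the expansion of $F$ begins with
\[
\frac\pi2e^{-t}\bigl(\delta\,t+\delta^2t^2\log t+\cdots\bigr).
\]
We use $\Gamma'(3)=3-2\gamma_E$, formula \eqref{beta}, and its derivative in $a$. They give
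\[
\Phi_1[F]=\delta+(3-2\gamma_E)\delta^2+O(\delta^3),\qquad
\Phi_2[F]=\frac{\delta^2}6+\frac{5-4\gamma_E}8\,\delta^3+O(\delta^4).
\]
By Proposition~\ref{In} there are therefore formal power series
\[
\Psi(\delta)=\frac{\delta^3}{12}+\frac{5-4\gamma_E}{16}\,\delta^4+\cdots,\qquad
\widetilde\Psi(\delta)=\frac{\delta^2}2+\frac{3-2\gamma_E}2\,\delta^3+\cdots
\]
such that $nI_n\sim\Psi(\delta)+(-1)^n\widetilde\Psi(\delta)$ to all orders in $\delta$. By \eqref{diff}, $Z_{n+1}-Z_n=I_n+O(n^{-2})$.

Regard $L$ as a function $L(x)$ of a real variable. Then $dx/x=(1-1/L)\,dL$. So for $k\ge2$
\[
\sum_{m\ge n}\frac1{mL(m)^k}=\frac{L^{1-k}}{k-1}-\frac{L^{-k}}k+O(n^{-1}),\qquad
\sum_{m\ge n}\frac{(-1)^m}{mL(m)^k}=O(n^{-1}),
\]
where $L=L(n)$. The first formula also bounds the sums of the remainders. Hence \eqref{sum} holds and yields \eqref{D1}, with
\[
c_2=-\frac1{24},\qquad c_3=\frac1{36}-\frac{5-4\gamma_E}{48}=\frac{12\gamma_E-11}{144}.
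\]

Next, $\fh(n)-\fh(n-1)=2\log\rho(n)+O(n^{-2})$. So \eqref{hEI} gives
\[
2\log\frac{2b_n}{\pi n}=I_n-I_{n-1}+O(n^{-2}).
\]
Each term $1/(nL^k)$ changes by $O(n^{-2})$ when $n$ is replaced by $n-1$. Thus $n(I_n-I_{n-1})\sim2(-1)^n\widetilde\Psi(\delta)$. This proves \eqref{b1} with $\sum_kd_k\delta^k=\frac\pi2\widetilde\Psi(\delta)$.

Finally, consider the six-vertex model with domain wall boundary conditions and weights $(a,b,c)=(1,1,2)$. By the Izergin--Korepin formula, its partition function is $D_n/\Pi_n^2$ with $\al=1$; see~\cite{BB}. Its configurations correspond to alternating sign matrices, and the vertices of weight $c$ correspond to the non-zero entries. A matrix with $k$ entries $-1$ has $n+2k$ non-zero entries, so
\[
2^nA_n(4)=D_n/\Pi_n^2.
\]
Formula \eqref{asm} now follows from \eqref{D1}, \eqref{barnes} and \eqref{const}.
\end{proof}

\end{document}
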